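\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Perfect matchings in 4-partite 4-graphs]{A short proof of the
vertex-degree threshold for perfect matchings in 4-partite 4-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu, Wang and Yuan found the exact minimum vertex degree that forces a perfect
matching in a $4$-partite $4$-graph whose classes have the same large size.
We give a short, self-contained proof of their theorem. The main new step is
an explicit approximate fractional vertex cover, in which the weight of a
vertex is its expected contribution to the matching number of a random induced
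subgraph. The proof needs no computer search, linear programming duality,
nibble or regularity lemma, and it assumes no earlier theorem on matchings.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a finite vertex set and a family of
$k$-element subsets, its edges. A \emph{matching} is a family of disjoint
edges, and a \emph{perfect} matching is one that uses every vertex. We write
$e(H)$ for the number of edges, $\nu(H)$ for the largest size of a matching,
and $\delta_1(H)$ for the least number of edges through a vertex. A basic
Dirac-type question asks how large $\delta_1(H)$ must be to force a perfect
matching.

For large $3$-graphs the answer was found by K\"uhn, Osthus and
Treglown~\cite{KOT} and by Khan~\cite{Khan3}, and for large $4$-graphs by
Khan~\cite{Khan4}. Alon, Frankl, Huang, R\"odl, Ruci\'nski and
Sudakov~\cite{AFHRRS} linked the general question to a conjecture of
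Samuels~\cite{Samuels} on sums of independent nonnegative random variables.
In 2026, Fu et al.~\cite{Fu} and Nie and Wei~\cite{NW} proved a related
conjecture of Feige, and Ling~\cite{Ling} proved that of Samuels. Shorter
arguments were then given by Han and Nie~\cite{HN} and by Milojevi\'c and
Sudakov~\cite{MS}.

\subsection{Matchings in $k$-partite $k$-graphs}
Given disjoint classes $V_1,\dots,V_k$, call a set \emph{legal} if it has
exactly one vertex in each class, and \emph{balanced} if it has equally many
in each. A $k$-graph on $V=V_1\cup\dots\cup V_k$ is \emph{$k$-partite} if its
edges are legal. The remaining legal sets are its \emph{non-edges}. Let
$m'_1(k,n)$ be the least $m$ for which $\delta_1(H)\ge m$ forces a perfect
matching in every $k$-partite $k$-graph $H$ with classes of size $n$.

For large $n$, Lo and Markstr\"om~\cite{LM} found $m'_1(3,n)$, and Lu, Wang and
Yuan~\cite{LWY} found $m'_1(4,n)$. The proof in~\cite{LWY} has three parts.
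A stability theorem for fractional matchings is reduced to optimization
problems that are solved by computer. Many sparse fractional matchings are
then combined, sampled and passed to the nibble, and the leftover vertices are
absorbed. Finally, hypergraphs near the extremal example are treated with the
help of a theorem from~\cite{LM} on small matchings. Han, Lu, Wang and
Yuan~\cite{HLWY} extended the result to all $k\ge4$. They replace the
computation by a rigidity theorem of Cao, Liu and Zhang~\cite{CLZ} for Feige's
inequality, and they retain the other two parts.

\subsection{Extremal construction and main result}
For $n\ge7$, put
\[
 a=\left\lceil\frac{n-1}{4}\right\rceil
 \qquad\text{and}\qquad q(x)=(n-x)^2(3x+1).
\]
Fix a set with $a$, $a$, $a$ and $n-1-3a$ vertices in four classes of size
$n$, and let $H'_4(n;n-1)$ consist of all legal sets that meet it. Since
$0\le n-1-3a\le a$, the largest number of non-edges through a vertex is
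$q(a)$. In the notation of~\cite{LM,LWY}, the minimum degree of this
hypergraph is therefore
\[
 d_4(n,n-1)=n^3-q(a)=\Bigl(\frac{37}{64}+o(1)\Bigr)n^3 .
\]
Explicitly, for $n\equiv0,1,2,3\pmod4$, the number $64q(a)$ equals
$(3n)^2(3n+4)$, $(3n+1)^3$, $(3n-2)^2(3n+10)$ and $(3n-1)^2(3n+7)$,
respectively. We give a new proof of the following result.

\begin{theorem}[Lu, Wang and Yuan~\cite{LWY}]\label{thm:main}
For all sufficiently large $n$, we have $m'_1(4,n)=d_4(n,n-1)+1$.
\end{theorem}

There are two main simplifications over~\cite{LWY,HLWY}. First, we obtain an
approximate fractional cover directly from the integer matching number
(Lemma~\ref{lem:cover}). Fractional matchings never appear, so nothing has to
be rounded. Second, near the extremal example we choose the vertex partition
so that its sparse side has small maximum degree. A greedy matching, together
with a short argument that finds two disjoint edges, then replaces the theorem
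on small matchings. The probabilistic inequality that we need
(Lemma~\ref{lem:tail}) is known, and we prove it in full by the method
of~\cite{HN,MS}.

It is convenient to argue with sequences. In Theorems~\ref{thm:stability},
\ref{thm:nonclose} and~\ref{thm:close}, $H$ runs through a sequence of
$4$-partite $4$-graphs with classes $V_1,\dots,V_4$ of size $n\to\infty$.
Asymptotic notation refers to this sequence and is uniform over vertices, and
$n$ is always taken to be large. We call $H$ \emph{close} to $H'_4(n;n-1)$ if
there is a set $Z\subseteq V$ with
\begin{equation}\label{eq:close}
 |Z\cap V_i|=(3/4+o(1))n\quad(i\in[4])
 \qquad\text{and}\qquad e(H[Z])=o(n^4).
\end{equation}
We write $x_+=\max\{x,0\}$, and $g(S)=\sum_{v\in S}g(v)$ for a function $g$ on
the vertices.

\subsection*{Organization}
Section~\ref{sec:cover} shows that, near the degree threshold, a hypergraph
with no almost perfect matching is close to $H'_4(n;n-1)$.
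Section~\ref{sec:nonclose} removes the word ``almost'' by absorption.
Section~\ref{sec:close} treats the close case, which is the only place where
the exact degree is needed. Section~\ref{sec:main} deduces
Theorem~\ref{thm:main}.

\section{Approximate fractional covers}\label{sec:cover}

The goal of this section is the following stability theorem.

\begin{theorem}\label{thm:stability}
Suppose that $\delta_1(H)\ge(37/64-o(1))n^3$ and $\nu(H)\le n-3n^{3/4}$. Then
$H$ is close to $H'_4(n;n-1)$ along a subsequence.
\end{theorem}

It follows from two lemmas, which we prove afterwards.

\begin{lemma}\label{lem:cover}
Let $H$ be a $4$-partite $4$-graph with classes of size $n$, and let
$2/n\le\varepsilon<1/2$. There is a function $g:V\to[0,1]$ such that
$g(V)\le\nu(H)/(1-2\varepsilon)$ and, for every vertex $v$,
\[
 \sum_{e\in E(H):\,v\in e}(1-g(e))_+\le\frac{16n^3}{\sqrt{\varepsilon n}} .
\]
\end{lemma}

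\begin{lemma}\label{lem:tail}
Let $Y_1,Y_2,Y_3$ be independent $[0,1]$-valued random variables whose means
$\mu_j$ satisfy $\mu_1+\mu_2+\mu_3+\max_j\mu_j\le1$. Then
\[
 \Pb(Y_1+Y_2+Y_3<1)\ge\frac{27}{64}.
\]
If equality holds, then each $Y_j$ is a Bernoulli variable with mean $1/4$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:stability}}
We normalize the weights as in~\cite{AFHRRS} and pass to a limit as
in~\cite{CLZ,HLWY}.

Take $g$ from Lemma~\ref{lem:cover} with $\varepsilon=n^{-1/4}$, so that
$g(V)\le\frac{1-3\varepsilon}{1-2\varepsilon}n\le(1-\varepsilon)n$. Let $v_i$
be a vertex of least weight in $V_i$, and put $\lambda=1-\sum_i g(v_i)$. Then
$\lambda\ge1-g(V)/n\ge\varepsilon$. Define
\[
 h(v)=\min\Bigl\{1,\frac{g(v)-g(v_i)}{\lambda}\Bigr\}\qquad(v\in V_i).
\]
We have $h(v_i)=0$ and $h(V)\le(g(V)-(1-\lambda)n)/\lambda\le n$. Moreover
$(1-h(e))_+=(1-g(e))_+/\lambda$ for every legal set $e$, because truncating
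nonnegative weights at $1$ does not affect the left side. Hence every vertex
$v$ satisfies
\begin{equation}\label{eq:h}
 \sum_{e\in E(H):\,v\in e}(1-h(e))_+\le16\varepsilon^{-3/2}n^{5/2}=o(n^3).
\end{equation}

Consider the four values of $h$ on a uniformly random legal set. They are
independent and lie in $[0,1]$, so along a subsequence they converge jointly
in distribution to independent variables $Y_1,\dots,Y_4$ with
$\sum_i\E Y_i\le1$. Fix $i\in[4]$ and $\theta>0$. Among the $n^3$ legal sets
through $v_i$, at most $(27/64+o(1))n^3$ are non-edges, and by~\eqref{eq:h}
only $o(n^3)$ are edges with $h(e)<1-\theta$. Under convergence in
distribution, the limit measure of an open set is at most the lower limit of
its measures. Thus $\Pb(\sum_{j\ne i}Y_j<1-\theta)\le27/64$, and letting
$\theta\to0$ gives
\[
 \Pb\Bigl(\sum_{j\ne i}Y_j<1\Bigr)\le\frac{27}{64}\qquad(i\in[4]).
\]

Say $Y_4$ has the largest mean. By Lemma~\ref{lem:tail}, the variables
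$Y_1,Y_2,Y_3$ are Bernoulli with mean $1/4$. This forces $\E Y_4=1/4$, so the
lemma also applies to $Y_2,Y_3,Y_4$, and $Y_4$ is Bernoulli too. Consequently
$Z=\{v:h(v)<1/5\}$ has $(3/4+o(1))n$ vertices in each class. Every edge inside
$Z$ has $1-h(e)>1/5$, so summing~\eqref{eq:h} over $v\in V_1$ gives
$e(H[Z])=o(n^4)$. \qed

\subsection{Proof of Lemma~\ref{lem:cover}}
Approximate covers were obtained in~\cite[Section~3]{CLZ} by weak regularity.
Our construction instead borrows from cooperative game theory. It uses Owen's
multilinear extension~\cite{Owen}, and it is in the spirit of the theorem of
Wooders and Zame~\cite{WZ} that the Shapley value of a large game nearly lies
in the core.

For $x\in[0,1]^V$, let $\Phi(x)=\E\,\nu(H[A])$, where $A$ contains each vertex
$v$ independently with probability $x_v$. This is a multilinear polynomial
with values in $[0,\nu(H)]$. By the mean value theorem, there is
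$p\in[\varepsilon,1-\varepsilon]$ at which the derivative of
$t\mapsto\Phi(t,\dots,t)$ is at most $\nu(H)/(1-2\varepsilon)$. Expand
\[
 \Phi(x)=\sum_{I\subseteq V}\beta_I\prod_{w\in I}(x_w-p),
 \qquad\text{and put}\qquad g(v)=\beta_{\{v\}}.
\]
The derivative just mentioned equals $g(V)$, so $g(V)$ obeys the required
bound.

Fix a vertex $u$. At the indicator vector of a set $A$, the partial derivative
\[
 \partial_u\Phi(x)=\sum_{I\ni u}\beta_I\prod_{w\in I\setminus\{u\}}(x_w-p)
\]
equals $\nu(H[A\cup\{u\}])-\nu(H[A\setminus\{u\}])$, which is $0$ or $1$. Let
the $x_w$ be independent Bernoulli variables with mean $p$ and variance
$\sigma=p(1-p)\ge\varepsilon/2$. The products in the last display are then
orthogonal. Taking the first and second moments gives $g(u)\in[0,1]$ and
\begin{equation}\label{eq:parseval}
 \sum_{I\ni u}\beta_I^2\,\sigma^{|I|-1}\le1 .
\end{equation}

If $e$ is an edge and $A$ is disjoint from $e$, then
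$\nu(H[A\cup e])\ge\nu(H[A])+1$. So $\Phi$ grows by at least $1$ when the
coordinates in $e$ change from $0$ to $1$ and all others stay at $p$. That is,
\begin{equation}\label{eq:edge}
 1\le\sum_{I\subseteq e}\beta_I\bigl((1-p)^{|I|}-(-p)^{|I|}\bigr)
 \le g(e)+\sum_{I\subseteq e,\ |I|\ge2}|\beta_I| .
\end{equation}

It remains to average the last sum over a uniformly random legal set $e$
through $v$. Fix one of the $11$ sets $J\subseteq[4]$ with $|J|\ge2$, and let
$I=e\cap\bigcup_{j\in J}V_j$. Choose $j\in J$, taking the class of $v$ if
possible, and condition on the vertex $u$ of $e$ in $V_j$. Then $I$ is uniform
over $n^{|J|-1}$ sets containing $u$. Since $\sigma n\ge\varepsilon n/2\ge1$,
inequality~\eqref{eq:parseval} yields
\[
 \E\,\beta_I^2\le(\sigma n)^{1-|J|}\le\frac{2}{\varepsilon n}.
\]
By the Cauchy--Schwarz inequality, the last sum in~\eqref{eq:edge} has average
at most $11\sqrt{2/(\varepsilon n)}\le16/\sqrt{\varepsilon n}$ over the $n^3$
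legal sets through $v$. This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:tail}}
The inequality goes back to Samuels~\cite{Samuels}, and the statement with its
equality case is derived in~\cite{HLWY} from~\cite{CLZ}. We use the ``safe
move'' argument of~\cite{HN,MS}, which originates in Yanjun Han's
simplification of~\cite{Ling}. We end it with the AM--GM inequality, from
which the equality case can be read off.

Put $\tau=1-\mu_1-\mu_2-\mu_3$. Then $\mu_j\le\tau$ for all $j$, and so
$\tau\ge1/4$. Suppose first that each $Y_j$ takes at most two values, and let
$u_j$ be the least value that it takes with positive probability. To
\emph{freeze} $Y_j$ is to replace it by $u_j$.

Let $R$ be obtained from $1-Y_1-Y_2-Y_3$ by freezing at most two variables.
Since $\E R\ge\tau$, the event $R>0$ has positive probability. We claim that
one more variable can be frozen without decreasing $\E[R\mid R>0]$. Indeed,
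\[
 0\le\Var(R\mid R>0)=\sum_{j\text{ not frozen}}\Cov(-Y_j,R\mid R>0),
\]
so the term of some $j$ is nonnegative. If this $Y_j$ is constant, freezing it
changes nothing. Otherwise $-Y_j$ is a constant plus a positive multiple of
the indicator of $Y_j=u_j$, whence
\[
 \E[R\mid R>0,\ Y_j=u_j]\ge\E[R\mid R>0].
\]
By independence, the left side is the value of $\E[R\mid R>0]$ after $Y_j$ is
frozen. This proves the claim.

Apply the claim three times, and number the variables so that they are frozen
in the order $Y_3,Y_2,Y_1$. For $0\le j\le3$, let
\[
 R_j=1-\sum_{i\le j}Y_i-\sum_{i>j}u_i,\qquad
 F_j=\Pb(R_j>0),\qquad L_j=\E[R_j\mid R_j>0].
\]
Then $1=F_0\ge\dots\ge F_3>0$ and $1-\sum_iu_i=L_0\ge\dots\ge L_3>0$. We must
bound $F_3$ from below, so assume that $F_3<1$. For $j\in[3]$, set
$c_j=\mu_j-u_j-(L_{j-1}-L_j)$. Thus
\begin{equation}\label{eq:c}
 c_j\le\mu_j-u_j\le\tau\qquad\text{and}\qquad c:=c_1+c_2+c_3=L_3-\tau .
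\end{equation}
As $R_j=R_{j-1}-(Y_j-u_j)$ and $Y_j$ is independent of $R_{j-1}$, we have
\[
 F_jL_j=\E(R_j)_+\ge\E\bigl[R_j\mathbf 1_{\{R_{j-1}>0\}}\bigr]
 =F_{j-1}(L_{j-1}-\mu_j+u_j)=F_{j-1}(L_j-c_j).
\]
Equivalently, $F_{j-1}c_j\ge(F_{j-1}-F_j)L_j$. So all $c_j$ are nonnegative,
and $c>0$ because $F_3<1$. Also $L_j-c_j\ge L_3-\tau=c$. By the AM--GM
inequality,
\[
 \frac1{F_3}=\prod_{j=1}^3\frac{F_{j-1}}{F_j}
 \le\prod_{j=1}^3\Bigl(1+\frac{c_j}{L_j-c_j}\Bigr)
 \le\prod_{j=1}^3\Bigl(1+\frac{c_j}{c}\Bigr)\le\Bigl(\frac43\Bigr)^3 .
\]

Equality requires $c_j=c/3>0$ and $L_j-c_j=L_3-\tau$, hence $c_j=\tau$, for
every $j$. Then~\eqref{eq:c} gives $u_j=0$, $\mu_j=\tau=1/4$ and $L_3=1$. The
last equation says that $Y_1+Y_2+Y_3$ almost surely avoids $(0,1)$. Any two of
the variables vanish together with positive probability, so the third also
avoids $(0,1)$. Hence each $Y_j$ is Bernoulli with mean $1/4$.

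For the general case, we use the standard fact that a distribution $\pi$ on
$[0,1]$ with mean $\mu$ is a mixture of distributions with mean $\mu$ on at
most two points. To see this when $\pi$ is not a point mass, let
$m=\int(y-\mu)_+\,\pi(dy)=\int(\mu-y)_+\,\pi(dy)$. Draw
$(u,w)\in[0,\mu]\times(\mu,1]$ from the probability measure
$m^{-1}(w-u)\,\pi(du)\,\pi(dw)$. Then output $w$ with probability
$(\mu-u)/(w-u)$, and $u$ with probability $(w-\mu)/(w-u)$. Given $(u,w)$, the
output has mean $\mu$, and integrating out the unused point shows that its
overall distribution is $\pi$.

Generate $Y_1,Y_2,Y_3$ independently in this way. Given the pairs, the case
already proved applies, and averaging gives the inequality. If equality holds,
then it holds for almost every choice of the pairs, so again each $Y_j$ is
Bernoulli with mean $1/4$. \qed

\section{Hypergraphs not close to $H'_4(n;n-1)$}\label{sec:nonclose}

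We now use the absorbing method of R\"odl, Ruci\'nski and
Szemer\'edi~\cite{RRS}. The next lemma is a variant of the absorbing lemmas
in~\cite{HPS,LM}. Since only $O(n^{3/4})$ vertices have to be absorbed, the
absorbers can be chosen greedily.

\begin{lemma}\label{lem:absorb}
Let $H$ be a $4$-partite $4$-graph with classes of large size $n$ and
$\delta_1(H)\ge0.55n^3$, and let $s=\lceil3n^{3/4}\rceil$. There is a balanced
set $B$ of size $O(s\log n)$ such that $H[B\cup U]$ has a perfect matching for
every balanced $U\subseteq V\setminus B$ with $|U|\le4s$.
\end{lemma}

\begin{proof}
A balanced $16$-set $A$ \emph{absorbs} a legal set $S$ if $A\cap S=\emptyset$
and both $H[A]$ and $H[A\cup S]$ have perfect matchings. Given
$S=\{u_1,\dots,u_4\}$, choose an edge $\{v_1,\dots,v_4\}$, where
$u_i,v_i\in V_i$. Then choose triples $T_1,\dots,T_4$ such that
$T_i\cup\{u_i\}$ and $T_i\cup\{v_i\}$ are edges. If all $20$ vertices are
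distinct, then $\bigcup_i(T_i\cup\{v_i\})$ absorbs $S$. The degree condition
gives at least $0.55n^4$ choices for the edge and at least $0.1n^3$ for each
triple. So, for an absolute constant $\gamma>0$, every $S$ has at least
$\gamma n^{16}$ absorbers that avoid any prescribed set of $o(n)$ vertices.

There are at most $n^{16}$ balanced $16$-sets. By averaging, for any family of
legal sets, some $A$ that avoids the prescribed vertices absorbs at least a
$\gamma$-fraction of the family. Apply this repeatedly to the legal sets that
have no absorber yet. After $O(\log n)$ steps we have a collection of disjoint
absorbers that contains one for each of the $n^4$ legal sets. Build $s$ such
collections in turn, always avoiding the $O(s\log n)=o(n)$ vertices already
used, and let $B$ be the union of all the absorbers.

Given $U$, split it into at most $s$ legal sets, and absorb the $j$th of them
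with a member of the $j$th collection. Each unused absorber has a perfect
matching of its own.
\end{proof}

\begin{theorem}\label{thm:nonclose}
Suppose that $\delta_1(H)\ge(37/64-o(1))n^3$ and that $H$ has no perfect
matching. Then $H$ is close to $H'_4(n;n-1)$ along a subsequence.
\end{theorem}

\begin{proof}
As $37/64>0.55$, we may take $B$ and $s$ from Lemma~\ref{lem:absorb}. The
hypergraph $H-B$ has classes of size $n'=n-o(n)$ and minimum degree at least
$(37/64-o(1))n'^3$. A matching of size $n'-s$ in $H-B$ would extend to a
perfect matching of $H$, so $\nu(H-B)<n'-s\le n'-3n'^{3/4}$. Apply
Theorem~\ref{thm:stability} to $H-B$. The resulting set $Z$
satisfies~\eqref{eq:close} for $H$ as well.
\end{proof}

\section{Hypergraphs close to $H'_4(n;n-1)$}\label{sec:close}

We begin with two elementary lemmas. The first is a weak form of a theorem of
Daykin and H\"aggkvist~\cite{DH}, proved by the usual switching. The second is
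needed only when $n\equiv2\pmod4$.

\begin{lemma}\label{lem:dense}
Let $G$ be a $4$-partite $4$-graph with classes of large size $N$. If every
vertex lies in at most $N^3/10$ non-edges, then $G$ has a perfect matching.
\end{lemma}

\begin{proof}
Partition the vertices into $N$ legal sets, as many as possible of which are
edges, and suppose that a part $e_0$ is a non-edge. For an ordered triple
$(e_1,e_2,e_3)$ of distinct other parts and for $i\in[4]$, let $f_i$ be the
legal set whose vertex in the $j$th class comes from $e_{(j-i)\bmod4}$. The
set $f_i$ contains the $i$th vertex of $e_0$ and determines the triple, so it
is a non-edge for at most $N^3/10$ triples. Since
$4N^3/10<(N-1)(N-2)(N-3)$, some triple makes all of $f_1,\dots,f_4$ edges.
Replacing $e_0,\dots,e_3$ by these edges gives a better partition, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
Let $G$ be a $4$-partite $4$-graph with classes of large size $N$. If
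$\delta_1(G)>3N-2$, then $G$ has two disjoint edges.
\end{lemma}

\begin{proof}
Suppose that any two edges meet. Take an edge $e$ and a vertex outside it.
Exactly $3N-2$ legal sets through this vertex share two or more vertices with
$e$, so some edge $f$ shares just one. By symmetry we may write
$e=\{w,x_2,x_3,x_4\}$ and $f=\{w,y_2,y_3,y_4\}$, where subscripts indicate
classes.

More than $(N-1)(3N-2)$ edges avoid $w$. Each meets both $e$ and $f$, so it
contains one of the six pairs $\{x_i,y_j\}$ with $i\ne j$. A pair lies in at
most $N^2$ edges, and $2N^2+24N<(N-1)(3N-2)$. Hence at least three of the six
pairs lie in more than $4N$ edges each. The six pairs form a $6$-cycle, so two
of these three, say $P$ and $P'$, are disjoint. Any three vertices lie in at
most $N$ edges. We can therefore extend $P$ to an edge that avoids $P'$, and
then extend $P'$ to an edge that avoids the first one, a contradiction.
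\end{proof}

\begin{theorem}\label{thm:close}
Suppose that $H$ is close to $H'_4(n;n-1)$ and $\delta_1(H)>d_4(n,n-1)$. Then
$H$ has a perfect matching for all large $n$.
\end{theorem}

\begin{proof}
The outline is the customary one (compare~\cite{KOT,Khan3,LWY}): we sort the
vertices, correct the sizes with a small matching, and cover the atypical
vertices before the others. By hypothesis, each vertex lies in fewer than
$q(a)=(27/64+o(1))n^3$ non-edges.

\medskip\noindent
\emph{Step 1: choosing the partition.}
Let $Z$ satisfy~\eqref{eq:close}. For any vertex $v$, there are
$(27/64+o(1))n^3$ legal sets $e\ni v$ with $e\setminus\{v\}\subseteq Z$. Let
$z(v)$ be the number of edges among them. The others are non-edges, so
\begin{equation}\label{eq:z}
 \text{at most $z(v)+o(n^3)$ non-edges $e\ni v$ have
 $e\setminus\{v\}\not\subseteq Z$.}
\end{equation}
Since $\sum_{v\in Z}z(v)=4e(H[Z])=o(n^4)$, it follows that only $o(n^4)$
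non-edges meet both $Z$ and $V\setminus Z$. Define
\[
 X=\{v\in V:z(v)\le n^3/100\},\qquad W=V\setminus X,
\]
and put $X_i=X\cap V_i$ and $W_i=W\cap V_i$. The bound on $\sum_{v\in Z}z(v)$
gives $|Z\setminus X|=o(n)$. Each vertex of $X\setminus Z$ lies in at least
$0.4n^3$ non-edges that meet both $Z$ and $V\setminus Z$, so
$|X\setminus Z|=o(n)$ too. In particular, $|W_i|=(1/4+o(1))n$.

Call $|e\cap W|$ the \emph{type} of a legal set $e$. Replacing $Z$ by $X$
changes the counts above by $o(n^4)$ in total and by $o(n^3)$ at each vertex.
Therefore:
\begin{enumerate}[label=(\roman*)]
\item only $o(n^4)$ non-edges have type $1$ or $2$;
\item every vertex lies in at most $n^3/50$ edges of type $0$;
\item every vertex lies in at least $n^3/200$ edges of type $1$.
\end{enumerate}
For a vertex of $W$, property (iii) comes from the definition of $W$. A vertex
of $X$ lies in $(27/64+o(1))n^3$ legal sets of type $1$, and by~\eqref{eq:z}
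at most $(1/100+o(1))n^3$ of them are non-edges.

\medskip\noindent
\emph{Step 2: correcting the size of $W$.}
We find a matching $M$ with $o(n)$ edges such that
\begin{equation}\label{eq:balance}
 |W\setminus V(M)|=n-|M| .
\end{equation}
Let $t=n-|W|$, so that $|t|=o(n)$. If $t\le0$, take $|t|$ disjoint edges of
type $2$, which can be chosen greedily by (i). Now let $t\ge1$. It suffices to
find $t$ disjoint edges in $H[X]$.

Say $b=|W_1|$ is the largest of the $|W_i|$. The numbers $|X_2|,|X_3|,|X_4|$
are at least $n-b$ and have sum $2(n-b)+(3b+t)$. Their product is least when
two of them equal $n-b$, so it is at least
\[
 (n-b)^2(3b+t)=q(b)+(t-1)(n-b)^2 .
\]
Hence each vertex of $X_1$ has degree in $H[X]$ greater than
\[
 D:=(t-1)(n-b)^2+q(b)-q(a)=(t-1)(n-b)^2-(a-b)q'(\xi),
\]
where $\xi$ lies between $a$ and $b$. Both $(n-b)^2$ and
$q'(\xi)=(n-\xi)(3n-9\xi-2)$ equal $(9/16+o(1))n^2$. Since
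\begin{equation}\label{eq:ab}
 4a\le n+2\qquad\text{and}\qquad 4b\ge|W|=n-t,
\end{equation}
the integer $a-b$ is at most $(t+2)/4$. It follows that
$a-b\le\frac58(t-1)$, unless $t=2$ and $a-b=1$.

If $a-b\le\frac58(t-1)$, then $D\ge(t-1)n^2/5$, because
$\frac38\cdot\frac9{16}>\frac15$. As $|X_1|\ge n/2$, we get
$e(H[X])>(t-1)n^3/10$. By (ii), any $t-1$ edges meet at most $4(t-1)n^3/50$
edges of $H[X]$. So a maximal matching in $H[X]$ has at least $t$ edges.

If $t=2$ and $a-b=1$, then equality holds throughout~\eqref{eq:ab}. Thus all
four sets $X_i$ have size $N=n-b=3b+2$, and
$q(a)=(N-1)^2(N+2)=N^3-(3N-2)$. Hence $\delta_1(H[X])>3N-2$, and
Lemma~\ref{lem:two} supplies the two edges.

\medskip\noindent
\emph{Step 3: completing the matching.}
Call a vertex \emph{bad} if it lies in more than $n^3/1000$ non-edges of type
$1$. By (i), there are $o(n)$ bad vertices. While some bad vertex is
uncovered, add to $M$ an edge of type $1$ that contains it and avoids $V(M)$.
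This is possible by (iii), since $|M|$ remains $o(n)$, and it
preserves~\eqref{eq:balance}.

Let $w_i=|W_i\setminus V(M)|=(1/4+o(1))n$. By~\eqref{eq:balance},
\[
 |X_j\setminus V(M)|=n-|M|-w_j=\sum_{i\ne j}w_i ,
\]
so we may split $X_j\setminus V(M)$ into sets $X_{ji}$ of size $w_i$, for
$i\ne j$. For each $i\in[4]$, let $G_i$ be the subgraph induced by
$W_i\setminus V(M)$ and the three sets $X_{ji}$ with $j\ne i$. Its classes
have size $w_i$, its legal sets have type $1$, and none of its vertices is
bad. As $n^3/1000\le w_i^3/10$, Lemma~\ref{lem:dense} gives a perfect matching
of each $G_i$. These four matchings and $M$ together form a perfect matching
of $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
All edges of $H'_4(n;n-1)$ meet one set of $n-1$ vertices, so this hypergraph
has no matching of size $n$. Hence $m'_1(4,n)\ge d_4(n,n-1)+1$.

If the inequality were strict for infinitely many $n$, there would be a
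sequence of $4$-partite $4$-graphs $H$ with classes of size $n\to\infty$, with
$\delta_1(H)>d_4(n,n-1)$ and with no perfect matching. By
Theorem~\ref{thm:nonclose}, a subsequence is close to $H'_4(n;n-1)$. By
Theorem~\ref{thm:close}, all large members of that subsequence have perfect
matchings, a contradiction.
\end{proof}

\end{document}
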